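# Matrix product steady states for boundary-driven Lindblad chains of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact non-equilibrium steady states of boundary-driven integrable chains with bulk symmetry $U_q(\mathfrak g)$, for every classical Lie algebra $\mathfrak g$ and every $q>0$. Examples are the $SU(n)$, Perk–Schultz, symplectic and even orthogonal chains. Each reservoir pumps an end site into a subspace, with arbitrary rate and longitudinal field. For the $SU(n)$ chain the two pumping processes may be arbitrary quantum channels. At $q=1$ the target subspaces may also be twisted, subject to one relation between the boundary couplings. For the twisted $SU(n)$ chain we find a determinant formula for the normalization and prove that transport through a long chain is governed by the smallest principal angle between the two subspaces.

---

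Quantum chains with more than two states per site have come within experimental reach, for instance with alkaline-earth atoms, whose exchange interaction is $SU(n)$ symmetric [1]. Such a chain has many conserved densities, and one would like to know which currents flow when its ends touch different reservoirs. The usual setting is a Hamiltonian $H=\sum_{j=1}^{N-1}h_{j,j+1}$ on $N$ copies of a site space $V$, together with the Lindblad equation

$$
\frac{d\rho}{dt}=-i[H+H^L+H^R,\rho]+\sum_{B=L,R}\Gamma_B\sum_\mu\Big(D^B_\mu\rho D^{B\dagger}_\mu-\tfrac12\{D^{B\dagger}_\mu D^B_\mu,\rho\}\Big). \tag{1}
$$

The boundary fields $H^{L,R}$ and the jump operators $D^{L,R}_\mu$ act on sites $1$ and $N$. Integrability of $H$ does not by itself give the steady state of (1), and exact solutions are rare.

For the XXZ chain between a source and a sink, Prosen [2] found the steady state by a matrix product ansatz akin to that for exclusion processes [3]. Karevski, Popkov and Schütz [4] traced this solution to the quadratic algebra $U_q(sl_2)$. For the isotropic chain they added boundary fields and a twist between the two target polarizations. They also expressed the expectation that other chains with a $q$-deformed non-Abelian symmetry are solvable. Later work on spin 1/2 covers unequal rates [5], observables in the twisted state [6], the XYZ chain at strong dissipation [7], coherent driving at one end [8] and quantum circuits [9]. The Hubbard chain has been solved as well [10].

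Less is known at higher rank. Ilievski and Žunkovič [11] connected the ansatz to the Yang–Baxter equation and treated $SU(n)$ chains with rank-one jump operators. Ilievski and Prosen [12] solved the $SU(3)$ chain driven between two of its three levels, and Ilievski [13] extended this construction to $SU(n|m)$. All these solutions concern undeformed chains of type A with untwisted reservoirs. We know of none for a $q$-deformed chain of higher rank or for the orthogonal and symplectic series.

In this Letter we confirm the expectation of [4] for all four classical series and all $q>0$. The reservoirs may have many jump operators, and at $q=1$ they may be twisted. For $SU(n)$ the twist is then described by several angles, and we prove that only the smallest of them enters the leading currents.

We first specify the chains. Let $\mathfrak g$ have simple roots $\alpha_j$ and highest root $\theta$. Mark one simple root $\alpha_*$, and define $\omega$ by $(\omega,\alpha_*)=1$ and $(\omega,\alpha_j)=0$ for the unmarked roots. The site space is one of the following modules.

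| $\mathfrak g$ | $V$ | $\alpha_*$ | $V_+,\ V_-$ |
|---|---|---|---|
| $sl_n$ | $\mathbb C^n$ | any $\alpha_k$ | $\mathbb C^k,\ \mathbb C^{n-k}$ |
| $sl_n$ | $\Lambda^k\mathbb C^n$ | $\alpha_1$ | $\Lambda^{k-1}\mathbb C^{n-1},\ \Lambda^k\mathbb C^{n-1}$ |
| $so_{2l+1}$ | spinor | $\alpha_1$ | two spinors of $so_{2l-1}$ |
| $sp_{2l},\ so_{2l}$ | $\mathbb C^{2l}$ | $\alpha_l$ | $\mathbb C^l$ and its dual |
| $so_{2l}$ | half-spinor | $\alpha_1$ | two half-spinors of $so_{2l-2}$ |

In each case $(\omega,\cdot)$ takes just two values, $\omega_+$ and $\omega_+-1$, on the weights of $V$. The corresponding subspaces $V_\pm$, with projectors $\Pi_\pm$, are irreducible under the Levi subalgebra. This is the subalgebra generated by the Cartan elements and the unmarked raising and lowering generators.

For $q\ne1$ we use the coproduct $E_j\mapsto E_j\otimes1+K_j\otimes E_j$, $F_j\mapsto F_j\otimes K_j^{-1}+1\otimes F_j$ of [14]. Each $V$ in the table extends to the quantum affine algebra. The extra generator $E_0$ has weight $-\theta$ and commutes with the $F_j$ of $U_q(\mathfrak g)$, and $K_0=q^{-(\theta,\cdot)}$. The integrable interaction $h$ is Hermitian, commutes with $U_q(\mathfrak g)$, and satisfies

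$$
[h,\;E_0\otimes1+K_0\otimes E_0]=s\,(E_0\otimes1-K_0\otimes E_0), \tag{2}
$$

where the real number $s\neq0$ fixes the energy scale. For $q=1$ we put $s=0$ and replace (2) by

$$
[h,[x\otimes1,t]]=2\,(1\otimes x-x\otimes1),\qquad x\in\mathfrak g, \tag{3}
$$

with $t\in\mathfrak g\otimes\mathfrak g$ the split Casimir element.

Equations (2) and (3) are the first derivatives, at the regular point, of the intertwining relations for the trigonometric and rational $R$-matrices. These $R$-matrices exist for every $V$ in the table, and their derivative $h$ is a real combination of the orthogonal projectors onto the irreducible components of $V\otimes V$ [15,16]. We use no property of $h$ beyond those just listed.

The best known examples [17] have $V=\mathbb C^n$:

$$
\begin{aligned}
&SU(n): && h=P,\\
&SO(n),\ Sp(n),\ n\text{ even}: && h=P-\frac{\epsilon\,n}{n/2-\epsilon}\,P_0,\\
&\text{Perk–Schultz}: && h=\sum_{i\ne j}e_{ij}\otimes e_{ji}+q\sum_ie_{ii}\otimes e_{ii}-s\sum_{i<j}e_{ii}\otimes e_{jj}.
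\end{aligned}\tag{4}
$$

Here $P$ is the permutation, $P_0$ projects onto the singlet, and the $e_{ij}$ are matrix units. The sign is $\epsilon=1$ in the orthogonal case ($n\ge6$) and $\epsilon=-1$ in the symplectic case. In the last line $s=q^{-1}-q$.

The reservoirs pump the end sites into the subspaces $V_L=gV_+$ and $V_R=gV_-$. For $q\ne1$ we take $g=1$. For $q=1$ the twist $g$ is any element of the complexified symmetry group. In the $SU(n)$ chain, therefore, $V_L$ and $V_R$ are any two complementary subspaces.

Let $d_B=\dim V_B$, let $\Pi_B$ be the orthogonal projector onto $V_B$, and put $Q_B=1-\Pi_B$. We consider

$$
D^B_\mu=\Pi_BD^B_\mu Q_B,\qquad\sum_\mu D^{B\dagger}_\mu D^B_\mu=Q_B,\qquad H^B=f_BQ_B, \tag{5}
$$

with $\Gamma_B>0$ and $f_B$ real. Thus $\Phi_B(X)=\sum_\mu D^B_\mu XD^{B\dagger}_\mu$ is a quantum channel from $V_B^\perp$ to $V_B$. The rates and fields enter through

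$$
z_B=f_B-\tfrac i2\Gamma_B,\qquad \eta=\frac{\Gamma_R\,|z_L(s+z_L)|}{\Gamma_L\,|z_R(s+z_R)|}. \tag{6}
$$

Our main result is the following. *Let $\kappa\ne0$ be a positive semidefinite operator on $V$ that commutes with $\Pi_L$ and $\Pi_R$ and satisfies*

$$
[h,\kappa\otimes\kappa]=0,\qquad\Phi_L(\kappa)=\eta\,\Pi_L\kappa,\qquad\Phi_R(\kappa)=\eta^{-1}\Pi_R\kappa. \tag{7}
$$

*Then, for every $N$, a steady state of (1) is*

$$
\rho=\frac{S_N\,\kappa^{\otimes N}S_N^\dagger}{Z_N},\qquad S_N=g^{\otimes N}\,\langle0|\Omega_N\cdots\Omega_1|0\rangle\,(g^{-1})^{\otimes N}, \tag{8}
$$

*with $\Omega$ given by (10) or (13) and $Z_N$ the normalization.* The solutions of (7) are discussed after the proof.

The matrix $\Omega_j$ acts on site $j$ and on an auxiliary space $M$. As in [4], the first task is to find $\Omega$ and a companion $\Xi$ that obey the local divergence condition

$$
[h_{12},\Omega_2\Omega_1]=\Omega_2\Xi_1-\Xi_2\Omega_1 . \tag{9}
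$$

For $M$ we take the simple module of highest weight $p\omega$, with $p\in\mathbb C$ and highest weight vector $|0\rangle$. The functional $\langle0|$ extracts the coefficient of $|0\rangle$. Rational Lax matrices of this kind are known from the theory of Baxter operators [18]. We give a direct proof of (9) that treats all rows of the table together.

The unmarked lowering generators annihilate $|0\rangle$, since otherwise they would create singular vectors. Every other weight of $M$ is therefore reached by lowering with $\alpha_*$ at least once. This has a useful consequence.

(A) *Let $F$ be a finite-dimensional module and $Y:M\to M\otimes F$ an intertwiner. Then $f=(\langle0|\otimes1)Y|0\rangle$ is Levi invariant, and $f=0$ implies $Y=0$.*

Indeed, $f$ has weight zero. The unmarked raising generators annihilate it, because they annihilate $Y|0\rangle$ and $p\omega-\alpha_j$ is not a weight of $M$. Hence $f$ is Levi invariant. If $f=0$ and $Y\ne0$, the components of $Y|0\rangle$ of maximal weight in $M$ are singular vectors not proportional to $|0\rangle$. This contradicts simplicity and proves (A).

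By duality, every intertwiner of $M\otimes V$ with itself has the form $(1\otimes\mathrm{ev})(Y\otimes1)$. Here $Y:M\to M\otimes\mathrm{End}\,V$ is an intertwiner and $\mathrm{ev}:\mathrm{End}\,V\otimes V\to V$ is evaluation. By Schur's lemma the Levi invariants of $\mathrm{End}\,V$ are spanned by $\Pi_\pm$. So by (A) the self-intertwiners of $M\otimes V$ form a space of dimension at most two.

For $q=1$, let $\mathcal C$ be the action of $t$ on $V\otimes M$ and set

$$
\Omega=a+\mathcal C-p\,\omega_+,\qquad\Xi=1,\qquad a=\frac1{z_R},\quad b=-\frac1{z_L},\quad p=a-b. \tag{10}
$$

The dimension bound shows that $\mathcal C^2$ is a combination of $1$ and $\mathcal C$. Hence $\{\mathcal C_1,\mathcal C_2\}=(\mathcal C_1+\mathcal C_2)^2-\mathcal C_1^2-\mathcal C_2^2$ is a polynomial in $\mathcal C_1+\mathcal C_2$ and commutes with $h$. Invariance of $\mathcal C_1$ gives $[\mathcal C_1,\mathcal C_2+t_{12}]=0$. With (3) we obtain

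$$
[h,\Omega_2\Omega_1]=\tfrac12[h,[\mathcal C_2,\mathcal C_1]]=\tfrac12[h,[\mathcal C_1,t_{12}]]=\mathcal C_2-\mathcal C_1,
$$

which is (9).

For $q\neq1$ we use the braiding $\sigma$ given by the universal $R$-matrix [14]. It commutes with intertwiners and is multiplicative on tensor products. On weight vectors, $\sigma(u\otimes v)$ equals $q^{(\mathrm{wt}\,u,\mathrm{wt}\,v)}v\otimes u$ plus terms in which $u$ is lowered and $v$ is raised. Define two maps $M\otimes V\to V\otimes M$,

$$
L^+=q^{-p\omega_+}\sigma_{M,V},\qquad L^-=q^{p\omega_+}\sigma_{V,M}^{-1}.
$$

The products $L_2^\pm L_1^\pm$ braid $M$ with $V\otimes V$, so they commute with $h$. It remains to treat the mixed products.

The operator $E_0$ is a lowest weight vector of $\mathrm{End}\,V$, and it generates a copy $\mathfrak a$ of the adjoint module. Write $\mathrm{End}\,V=\mathbb C1\oplus\mathfrak a\oplus F$. The first two summands each contain a Levi invariant, so $F$ contains none. Applying (A) to $(L^+)^{-1}L^-$ gives

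$$
L^-=L^+\big(y_0+(1\otimes\mathrm{ev})(Y\otimes1)\big)
$$

with a scalar $y_0$ and an intertwiner $Y:M\to M\otimes\mathfrak a$. Moving $Y$ through the braiding, we find

$$
L_2^+L_1^-=L_2^+L_1^+(y_0+\mathrm{ev}_1Y),\qquad L_2^-L_1^+=L_2^+L_1^+(y_0+\mathrm{ev}_2Y). \tag{11}
$$

Here $\mathrm{ev}_1=\mathrm{ev}\otimes1$ and $\mathrm{ev}_2=(1\otimes\mathrm{ev})(\sigma_{\mathfrak a,V}\otimes1)$ are intertwiners $\mathfrak a\otimes V\otimes V\to V\otimes V$.

On $E_0\otimes V\otimes V$ these two maps act as $E_0\otimes1$ and $K_0\otimes E_0$, because $E_0$ cannot be lowered. Equation (2) thus says that $[h,\mathrm{ev}_1+\mathrm{ev}_2]=s(\mathrm{ev}_1-\mathrm{ev}_2)$ on this subspace. The subspace generates $\mathfrak a\otimes V\otimes V$, so the identity holds everywhere. By (11),

$$
[h,L_2^+L_1^-+L_2^-L_1^+]=s\,(L_2^+L_1^--L_2^-L_1^+). \tag{12}
$$

It follows that (9) holds for $\Omega=xL^++yL^-$ and $\Xi=syL^-$, with any constants $x,y$. We choose

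$$
\Omega=\frac{(s+z_R)L^--z_RL^+}{s},\qquad\Xi=(s+z_R)L^-,\qquad q^{2p}=\frac{z_Lz_R}{(s+z_L)(s+z_R)}, \tag{13}
$$

and put $a=1$, $b=-(s+z_R)q^p/z_L$. Such a $p$ exists because $z_L$ and $z_R$ are not real. For both (10) and (13) we have $\eta=\Gamma_R|a|^2/(\Gamma_L|b|^2)$.

The second task is to solve the boundary equations. A term of $\Omega$ that lowers $|0\rangle$ must involve $\alpha_*$. On the site it therefore maps $V_-$ to $V_+$ and annihilates $V_+$. Hence $\Omega|0\rangle$ is block upper triangular with respect to $V_+\oplus V_-$, and likewise $\langle0|\Omega$ is block lower triangular.

The diagonal blocks are the scalars $a$ and $b$. For $q=1$ this is immediate. For $q\ne1$ it follows from (13), since $L^\pm$ has diagonal blocks $1$ and $q^{\mp p}$. Consequently

$$
\begin{aligned}
S_N\Pi_L&=a\,\Pi_L\otimes S_{N-1},& Q_LS_N&=b\,Q_L\otimes S_{N-1},\\
S_N\Pi_R&=b\,S_{N-1}\otimes\Pi_R,& Q_RS_N&=a\,S_{N-1}\otimes Q_R,
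\end{aligned}\tag{14}
$$

where $S_0=1$ and the projectors act on the end sites. These relations describe only the action on a subspace and on the quotient by it. They therefore survive conjugation by $g^{\otimes N}$, although $g$ need not be unitary. They also show by induction that $S_N$ is invertible, so $Z_N>0$.

Summing (9) over the bonds gives $[H,S_N]=\Xi^L-\Xi^R$, where $\Xi^L$ and $\Xi^R$ arise from $S_N$ on replacing $\Omega_1$ or $\Omega_N$ by $\Xi$. We claim that

$$
\Xi^L=(s+z_R)S_N\Pi_L-z_LQ_LS_N,\qquad\Xi^R=sS_N+z_RQ_RS_N-(s+z_L)S_N\Pi_R. \tag{15}
$$

For $q=1$ this follows from (14), since $\Xi^L=1\otimes S_{N-1}$ and $\Xi^R=S_{N-1}\otimes1$. For $q\ne1$, the vector $\Xi|0\rangle$ is block diagonal with entries $(s+z_R)a$ and $-z_Lb$. At the other end, $\langle0|(\Xi-s\Omega)=z_R\langle0|L^+$ is block diagonal with entries $z_Ra$ and $z_Rq^{-p}=-(s+z_L)b$. Again (14) gives (15).

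The non-Hermitian Hamiltonian belonging to (1) is $H_{\rm eff}=H+z_LQ_L+z_RQ_R$. By (15) and (14), $S_N$ intertwines both $H_{\rm eff}$ and the jump operators:

$$
\begin{gathered}
H_{\rm eff}S_N=S_N\big(H+(s+z_R)\Pi_L+(s+z_L)\Pi_R-s\big),\\
D^L_\mu S_N=\frac ba\,S_ND^L_\mu,\qquad D^R_\mu S_N=\frac ab\,S_ND^R_\mu .
\end{gathered}\tag{16}
$$

Relations of this type underlie the hidden time-reversal symmetry found for spin 1/2 in [8]. We insert (8) into (1) and use that $\kappa^{\otimes N}$ commutes with $H$, $\Pi_L$ and $\Pi_R$. The right-hand side of (1) becomes $S_NXS_N^\dagger/Z_N$ with

$$
X=\Gamma_R\big(\eta^{-1}\Phi_L(\kappa)-\Pi_L\kappa\big)\otimes\kappa^{\otimes(N-1)}+\kappa^{\otimes(N-1)}\otimes\Gamma_L\big(\eta\,\Phi_R(\kappa)-\Pi_R\kappa\big).
$$

This vanishes by (7), which completes the proof.

The many-body problem is thus reduced to the single-site conditions (7). We call a reservoir balanced if $\Phi_B(Q_B)$ is proportional to $\Pi_B$. An example is a reservoir in which all transitions from an orthonormal basis of $V_B^\perp$ to one of $V_B$ have equal rates. Three families of solutions follow.

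1. *Any chain in the table, any $q>0$, no twist, balanced reservoirs, arbitrary $\Gamma_L,\Gamma_R,f_L,f_R$.* Take $\kappa=\Pi_+/d_L+\eta\,\Pi_-/d_R$. This is a multiple of the exponential of a Cartan element, so $\kappa\otimes\kappa$ commutes with $h$.

2. *The $SU(n)$ chain, no twist, arbitrary channels, rates and fields.* The channel $\Phi_R\Phi_L$ has a fixed density matrix $\kappa_-$ on $V_-$. Take $\kappa=\Phi_L(\kappa_-)+\eta\,\kappa_-$, noting that $P$ commutes with every $\kappa\otimes\kappa$. The same choice solves the Perk–Schultz chain for all channels whose jump operators are multiples of matrix units, since $\kappa_-$ can then be taken diagonal.

3. *Any chain in the table at $q=1$, arbitrary twist, balanced reservoirs.* Here $\kappa=1$ is a solution provided that
$$
\frac{d_R\,\Gamma_L}{4f_L^2+\Gamma_L^2}=\frac{d_L\,\Gamma_R}{4f_R^2+\Gamma_R^2}. \tag{17}
$$

The solution of [4] is the case $n=2$, $z_L=z_R$ of the third family. The factor $\kappa^{\otimes N}$ generalizes the diagonal factor used for unequal rates in [5].

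For the chains (4) the steady state is unique whenever $\kappa>0$ and the $D^L_\mu$ with their adjoints generate $\mathrm{End}\,V$. We adapt the argument of [5]. Since $\rho$ has full rank, it suffices by [19] to show that an operator $O$ commuting with the Hamiltonian, the jump operators and their adjoints is a scalar.

Such an $O$ acts trivially on site 1. If it acts trivially on sites $1,\dots,j$, then it commutes with $\mathrm{Tr}_j(x_jh_{j,j+1})$ for every traceless $x$. In the first two lines of (4) these partial traces give all traceless matrices, and in the third they include all $e_{ij}$ with $i\ne j$. So $O$ acts trivially on site $j+1$ as well, and uniqueness follows by induction.

We now turn to transport. The sum of $\Pi_L$ over all sites commutes with $H$. Its stationary current equals the rate of jumps at the left end, which by (14) is

$$
J=\Gamma_L\langle Q_L\rangle=\Gamma_L|b|^2\,\mathrm{Tr}(Q_L\kappa)\,\frac{Z_{N-1}}{Z_N}. \tag{18}
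$$

From here on we study the twisted $SU(n)$ chain of the third family, with $d_L=k$. Put $r=\min(k,n-k)$ and $m=n-2r$. Let $0<\vartheta_1\le\dots\le\vartheta_r\le\pi/2$ be the principal angles between $V_L$ and $V_R$.

After a global unitary rotation we may take $g=1+\sum_{i\le k<\beta}w_{\beta i}e_{\beta i}$, where $w$ has singular values $\cot\vartheta_i$. The off-diagonal part of $\Omega|0\rangle$ is $\sum e_{i\beta}\otimes e_{\beta i}|0\rangle$. Because $\Omega$ is invariant and $\langle0|e_{\beta i}=0$, the auxiliary generator $e_{\beta i}$ can be traded for a commutator with the total $e_{\beta i}$ of sites $2,\dots,N$. This commutator is the holomorphic derivative $\partial_{\beta i}=\partial/\partial w_{\beta i}$. Thus

$$
S_N=(b+p\,g\Pi_+g^{-1})\otimes S_{N-1}+\sum_{i,\beta}ge_{i\beta}g^{-1}\otimes\partial_{\beta i}S_{N-1}. \tag{19}
$$

Taking the trace of $S_NS_N^\dagger$ gives $Z_N=\mathcal TZ_{N-1}$ with $Z_0=1$ and

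$$
\begin{aligned}
\mathcal T={}&k|a|^2+(n-k)|b|^2+|p|^2\,\mathrm{Tr}\,w^\dagger w-\sum\big[\bar p\,(w+ww^\dagger w)_{\beta i}\,\partial_{\beta i}+\text{c.c.}\big]\\
&+\sum(1+ww^\dagger)_{\beta\beta'}(1+w^\dagger w)_{i'i}\,\partial_{\beta i}\bar\partial_{\beta'i'} .
\end{aligned}
$$

By Levi invariance, $Z_N$ depends only on the variables $y_i=\sin^2\vartheta_i$. On such functions $\mathrm{Tr}\,w^\dagger w=\sum_i(y_i^{-1}-1)$, and the first-order term acts as $2\,\mathrm{Re}\,p\sum_i(1-y_i)\partial_{y_i}$. The last term is the Laplacian of the complex Grassmannian. Its radial part is [20]

$$
\mu^{-1}\sum_i\partial_{y_i}\,\mu\,y_i(1-y_i)\,\partial_{y_i},\qquad\mu=\Delta^2\prod_i(1-y_i)^m,
$$

where $\Delta=\det[y_i^{\,j}]$, with $1\le i\le r$ and $0\le j<r$, is the Vandermonde determinant.

Conjugation by $\Delta$ separates the variables, as in [20]. One finds $\mathcal T=t_0+\Delta^{-1}(\tau_1+\dots+\tau_r)\Delta$, where $\tau_i$ is the following operator acting on $y_i$:

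$$
\begin{gathered}
\tau=y(1-y)\partial_y^2+\big[1-(m+2)y+2\,\mathrm{Re}\,p\,(1-y)\big]\partial_y+|p|^2(y^{-1}-1),\\
t_0=k|a|^2+(n-k)|b|^2+\sum_{j=0}^{r-1}j\,(j+m+1+2\,\mathrm{Re}\,p).
\end{gathered}
$$

On integer powers of $y$,

$$
\tau y^j=|p+j|^2y^{j-1}-\varepsilon_jy^j,\qquad\varepsilon_j=|p+j|^2+(m+1)j. \tag{20}
$$

We arrive at a determinant formula for the normalization, as an identity of formal power series:

$$
\sum_{N\ge0}Z_N\frac{\xi^N}{N!}=\frac{e^{t_0\xi}}{\Delta}\,\det\big[(e^{\xi\tau}y^j)(y_i)\big]. \tag{21}
$$

The twist also produces a helical current in each principal plane. Take $w$ real and diagonal, so that it couples $e_i$ to a single basis vector $e_{i'}$. Define

$$
u_i=\sin\vartheta_i\,e_i+\cos\vartheta_i\,e_{i'}\in V_L,\qquad v_i=-\cos\vartheta_i\,e_i+\sin\vartheta_i\,e_{i'}\in V_L^\perp .
$$

The current of any one-site observable $x$ is $\mathrm{Tr}(x\mathcal J)$, where $\mathcal J$ is the left boundary part of (1) applied to the reduced state $\rho_1$ of site 1. By (5) and (14),

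$$
\Pi_L\mathcal JQ_L=i\bar z_L\,\Pi_L\rho_1Q_L=-\frac{i}{Z_N}\,\Pi_L\,\mathrm{Tr}_{2\dots N}\big(S_NS_{N-1}^\dagger\big)\,Q_L .
$$

Inserting (19) gives $u_i^\dagger\mathcal Jv_i=i\,(p\cot\vartheta_i+\tfrac12\partial_{\vartheta_i})Z_{N-1}/Z_N$. The current of the generator $i(v_iu_i^\dagger-u_iv_i^\dagger)$, which rotates the $i$th plane, is therefore

$$
I_i=-\frac{(2\,\mathrm{Re}\,p\,\cot\vartheta_i+\partial_{\vartheta_i})Z_{N-1}}{Z_N}. \tag{22}
$$

Our second result concerns long chains. *For fixed boundary parameters obeying (17) and any principal angles,*

$$
\lim_{N\to\infty}N^2J=\frac{4(n-k)\,\Gamma_L}{4f_L^2+\Gamma_L^2}\;\vartheta_1^2 . \tag{23}
$$

*If the smallest angle is nondegenerate and less than $\pi/2$, then also*

$$
\lim_{N\to\infty}NI_1=2\vartheta_1,\qquad I_i=O(N^{-2})\quad(i>1). \tag{24}
$$

For $n=2$ these are the laws found in [6] from an assumed asymptotic form of $Z_N$.

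To prove them we need the growth of $\tau^Ny^j$. Below, $C$ denotes nonzero constants and $\gamma$ real exponents. Neither depends on $\lambda$ or $N$, and both may change from line to line. Put $\delta=\mathrm{Re}\,p+(m+1)/2$ and $c=\delta-p$, and note that $\mathrm{Im}\,p>0$ by (10). The function

$$
\varphi_\lambda(y)=y^{-p}\,{}_2F_1(c+i\lambda,c-i\lambda;m+1;1-y)
$$

satisfies $\tau\varphi_\lambda=(\lambda^2+\delta^2-|p|^2)\varphi_\lambda$.

In the variable $\vartheta$, with $y=\sin^2\vartheta$, the leading part of $\tau$ is $\frac14\partial_\vartheta^2$, and $\vartheta=\pi/2$ is a regular singular point. The Liouville–Green approximation of Bessel type [21] gives, as $\lambda\to\infty$,

$$
\partial_\vartheta^d\varphi_\lambda\sim C(\vartheta)\,(-2\lambda)^d\lambda^{-m-1/2}e^{(\pi-2\vartheta)\lambda}\qquad(0<\vartheta<\pi/2). \tag{25}
$$

At $y=1$ the series itself gives $\partial_y^d\varphi_\lambda\sim C\lambda^{2d}$.

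Fix a positive integer $\ell>\delta$. Then

$$
y^{-\ell}=\int_0^\infty\varphi_\lambda(y)\,\nu(\lambda)\,d\lambda,\qquad\nu(\lambda)=\frac1{2\pi\,m!}\left|\frac{\Gamma(\ell-\delta+i\lambda)\Gamma(c+i\lambda)\Gamma(\bar c+i\lambda)}{\Gamma(\ell-p)\,\Gamma(2i\lambda)}\right|^2. \tag{26}
$$

To see this we use Wilson's integral [22], valid for $\mathrm{Re}\,x_j>0$:

$$
\int_0^\infty\frac{\prod_{j=1}^3\Gamma(x_j+i\lambda)\Gamma(x_j-i\lambda)}{2\pi\,|\Gamma(2i\lambda)|^2}\,d\lambda=\Gamma(x_1+x_2)\Gamma(x_1+x_3)\Gamma(x_2+x_3).
$$

With $(x_1,x_2,x_3)=(\ell-\delta,c+l,\bar c)$, it turns the $l$th term of the hypergeometric series into $(\ell-p)_l(1-y)^l/l!$. These terms sum to $y^{p-\ell}$.

Termwise integration is allowed because $|(c+i\lambda)_l(c-i\lambda)_l|\le|(\mathrm{Re}\,c+i\lambda')_l|^2$, where $\lambda'^2=\lambda^2+(\mathrm{Im}\,p)^2$. By (25) with real $p$, the majorant series is $O(e^{(\pi-2\vartheta)\lambda})$ on the disc $|1-y|\le\cos^2\vartheta$, while $\nu\sim C\lambda^\gamma e^{-\pi\lambda}$. The same bound permits differentiation under the integral.

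Now let $\Lambda$ be a linear combination of values and derivatives at $y_1,\dots,y_r$. Suppose that $\Lambda\varphi_\lambda=(A+o(1))G(\lambda)$, where $G=\lambda^\gamma e^{(\pi-2\vartheta_1)\lambda}$ and $A$ may vanish. By (26) and Laplace's method,

$$
\Lambda\tau^Ny^{-\ell}=\int_0^\infty(\lambda^2+\delta^2-|p|^2)^N\Lambda\varphi_\lambda\,\nu\,d\lambda=(CA+o(1))\,\frac{(2N)!\,N^\gamma}{(2\vartheta_1)^{2N}} . \tag{27}
$$

The integral concentrates at $\lambda=N/\vartheta_1$, where the shift $\delta^2-|p|^2$ changes the integrand only by a factor $1+O(1/N)$.

By (20), the polynomial $\prod_{l=1-\ell}^{j}(\tau+\varepsilon_l)$ maps $y^j$ to a multiple of $y^{-\ell}$. This multiple is nonzero since $p$ is not real. The sequence $\Lambda\tau^Ny^j$ therefore obeys a recurrence of order $\ell+j$ with constant coefficients and source (27). The Green function of the recurrence grows at most exponentially, whereas the source grows factorially. The last source term thus dominates, and

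$$
\Lambda\tau^Ny^j=(C_jA+o(1))\,N^{-2j}U_N,\qquad U_N=\frac{(2N)!\,(N+1)^\gamma}{(2\vartheta_1)^{2N}}, \tag{28}
$$

with $\gamma$ independent of $j$.

We apply this to (21), rewritten with divided differences so that coinciding angles are included. With $\Lambda_if=f[y_1,\dots,y_i]$,

$$
\frac{Z_N}{N!}=\sum_{N_*+N_0+\dots+N_{r-1}=N}\frac{t_0^{N_*}}{N_*!}\,\det\Big[\frac{\Lambda_i\tau^{N_j}y^j}{N_j!}\Big]. \tag{29}
$$

By (25), all the $\Lambda_i$ satisfy our assumption with a common $G$. If $\vartheta_1<\pi/2$ has multiplicity $n_1$, then $G=\lambda^{n_1-m-3/2}e^{(\pi-2\vartheta_1)\lambda}$. If $\vartheta_1=\pi/2$, then $G=\lambda^{2r-2}$.

Put $W_N=U_N/N!\sim C\,N!\,N^\gamma\vartheta_1^{-2N}$. For $l\le N/2$ the ratio $W_lW_{N-l}/W_N$ is bounded by a fixed power of $l+1$ times $\binom Nl^{-1}$, up to a constant. Hence

$$
\sum_{0<l<N}W_lW_{N-l}=O(W_N/N).
$$

All terms of (29) with two or more nonzero exponents therefore add up to $O(W_N/N)$. The terms with $N_*=N$, or with $N_j=N$ for some $j\ge1$, are $O(W_N/N^2)$ by (28). What remains is the term $N_0=N$. It equals $\Lambda_*(\tau^N1)/N!$, where

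$$
\Lambda_*f=(-1)^{r-1}y_1\cdots y_r\,(f/y)[y_1,\dots,y_r].
$$

This functional contains the highest derivative at $y_1$ with a nonzero coefficient, so its constant $A$ is nonzero. We conclude that $Z_N\sim CU_N$. Then $Z_{N-1}/Z_N\sim\vartheta_1^2/N^2$, and (18) gives (23).

For (24) we differentiate (29), which repeats one node in the divided differences. A derivative with respect to $\vartheta_i$ with $i>1$ leaves $G$ unchanged, so $\partial_{\vartheta_i}Z_N=O(Z_N)$. A derivative with respect to $\vartheta_1$ replaces $G$ by $\lambda G$, and the same term dominates as before. By (25), $\partial_{\vartheta_1}\Lambda_*\varphi_\lambda\sim-2\lambda\,\Lambda_*\varphi_\lambda$. Since the integral concentrates at $\lambda=N/\vartheta_1$, we get $\partial_{\vartheta_1}Z_N\sim-(2N/\vartheta_1)Z_N$. Inserting these estimates into (22) proves (24).

The twisting angles thus do not add up. Although the reservoirs feed all principal planes at equal rates, only the least twisted plane carries a current of order $1/N$. Its value is that of a spin helix turning through the Bloch angle $2\vartheta_1$, whatever the rates and fields. The helical current switches abruptly to another plane when the two smallest angles cross.

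The construction rests on a single structural fact, namely that the site space splits into two irreducible blocks. This yields both the divergence condition and the triangular boundary relations. Modules with more blocks, such as the vector representation of $so_{2l+1}$ and the minuscule representations of $E_6$ and $E_7$, are not covered. Twisted reservoirs at $q\ne1$, general couplings violating (17), and the large-$N$ currents of the other chains also remain open. For the last problem, (18) reduces the task to the growth of $Z_N$.

**References**

[1] A. V. Gorshkov et al., Nat. Phys. **6**, 289 (2010).

[2] T. Prosen, Phys. Rev. Lett. **106**, 217206 (2011); **107**, 137201 (2011).

[3] B. Derrida, M. R. Evans, V. Hakim and V. Pasquier, J. Phys. A **26**, 1493 (1993).

[4] D. Karevski, V. Popkov and G. M. Schütz, Phys. Rev. Lett. **110**, 047201 (2013), arXiv:1211.7010.

[5] T. Prosen, Phys. Scr. **86**, 058511 (2012).

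[6] V. Popkov, D. Karevski and G. M. Schütz, Phys. Rev. E **88**, 062118 (2013), arXiv:1310.1315.

[7] V. Popkov, T. Prosen and L. Zadnik, Phys. Rev. Lett. **124**, 160403 (2020).

[8] M. Yao, A. Lingenfelter, R. Belyansky, D. Roberts and A. A. Clerk, Phys. Rev. Lett. **134**, 130404 (2025); V. Popkov and T. Prosen, arXiv:2604.16102.

[9] X. Zhang, T. Prosen and V. Popkov, arXiv:2605.17018, and references therein.

[10] T. Prosen, Phys. Rev. Lett. **112**, 030603 (2014).

[11] E. Ilievski and B. Žunkovič, J. Stat. Mech. (2014) P01001, arXiv:1307.5546.

[12] E. Ilievski and T. Prosen, Nucl. Phys. B **882**, 485 (2014), arXiv:1402.0342.

[13] E. Ilievski, SciPost Phys. **3**, 031 (2017), arXiv:1612.04352.

[14] J. C. Jantzen, *Lectures on Quantum Groups* (AMS, 1996).

[15] M. Jimbo, Commun. Math. Phys. **102**, 537 (1986); G. W. Delius, M. D. Gould and Y.-Z. Zhang, Nucl. Phys. B **432**, 377 (1994).

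[16] V. Chari and A. Pressley, *A Guide to Quantum Groups* (Cambridge University Press, 1994), Chap. 12; N. J. MacKay, J. Phys. A **24**, 4017 (1991).

[17] B. Sutherland, Phys. Rev. B **12**, 3795 (1975); N. Yu. Reshetikhin, Theor. Math. Phys. **63**, 555 (1985); J. H. H. Perk and C. L. Schultz, Phys. Lett. A **84**, 407 (1981).

[18] R. Frassek, I. Karpov and A. Tsymbaliuk, arXiv:2112.12065.

[19] A. Frigerio, Commun. Math. Phys. **63**, 269 (1978).

[20] F. A. Berezin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR **118**, 9 (1958); B. Hoogenboom, Ark. Mat. **20**, 69 (1982).

[21] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chap. 12.

[22] J. A. Wilson, SIAM J. Math. Anal. **11**, 690 (1980).
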